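\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\title{A Chv\'atal--Erd\H{o}s condition for every orientation\\ of a Hamiltonian cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1972 Chv\'atal and Erd\H{o}s showed that a graph whose connectivity is at least its independence number is Hamiltonian. Jackson and Ordaz asked whether bounded independence number and large strong connectivity force a directed Hamiltonian cycle in a digraph, and this was recently confirmed. We prove that these hypotheses force all orientations: for every $a$ there exists $k$ such that every $k$-strong digraph with independence number at most $a$ contains every orientation of a Hamiltonian cycle. For the anti-directed cycle we show that high connectivity of the underlying graph is enough. This extends Thomassen's 1973 theorem on tournaments to all orientations of highly connected graphs with bounded independence number.
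\end{abstract}

\section{Introduction}

Our digraphs have no loops, and two vertices may be joined by an edge in each direction. The \emph{independence number} $\alpha(D)$ is that of the underlying graph of $D$. A digraph is \emph{$k$-strong} if it has more than $k$ vertices and is strongly connected after the deletion of any set of fewer than $k$ vertices. A \emph{block} of an oriented path or cycle is a maximal directed subpath, and its \emph{length} is its number of edges. A path or cycle is \emph{anti-directed} if all its blocks have length one. An $n$-vertex digraph contains \emph{every orientation of a Hamiltonian cycle} if it contains every oriented cycle on $n$ vertices.

Oriented Hamiltonian cycles were first studied in tournaments. In 1973, Thomassen \cite{Thomassen} found an anti-directed Hamiltonian cycle in every tournament of even order at least $50$. In 1986, Thomason \cite{Thomason} showed that large tournaments contain every orientation except possibly the directed one. Grant \cite{Grant} asked what happens beyond tournaments, and most of the work since then has concerned degree conditions. After an asymptotic result of H\"aggkvist and Thomason \cite{HT}, the analogue of Dirac's theorem was established in two papers, the first of which treats the anti-directed cycle.

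\begin{theorem}[DeBiasio, Molla \cite{DM}; DeBiasio, K\"uhn, Molla, Osthus, Taylor \cite{DKMOT}]
For large $n$, every $n$-vertex digraph with all in- and out-degrees at least $n/2+1$ contains every orientation of a Hamiltonian cycle. Degrees at least $n/2$ suffice for the orientations which are not anti-directed.
\end{theorem}

There are related results for robust outexpanders \cite{Taylor} and for total degree \cite{DT}. The other classical sufficient condition for Hamiltonicity concerns connectivity.

\begin{theorem}[Chv\'atal, Erd\H{o}s \cite{CE}]
Every $a$-connected graph on at least three vertices with independence number at most $a$ is Hamiltonian.
\end{theorem}

In 1987, Jackson \cite{J} proved a directed version in which one bounds the size of the sets that span no directed $2$-cycle. His bound was recently improved in \cite{AS,LN,Lin}. Bounding $\alpha(D)$ is a much weaker assumption, as tournaments show. The corresponding problem of Jackson and Ordaz \cite{JO} has only just been solved.

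\begin{theorem}[\cite{BI}]\label{thm:known}
Let $a,r\ge1$. Every digraph $D$ with $\alpha(D)\le a$ whose strong connectivity is sufficiently large in terms of $a$ and $r$
\begin{enumerate}
\item has a directed Hamiltonian cycle, and
\item is $r$-linked: for all distinct $x_1,y_1,\dots,x_r,y_r$ it has disjoint directed paths from $x_i$ to $y_i$, $i\in[r]$.
\end{enumerate}
\end{theorem}

Our main result extends part (i) from one orientation to all of them.

\begin{theorem}\label{main}
For every $a$ there exists $k=k(a)$ such that every $k$-strong digraph $D$ with $\alpha(D)\le a$ contains every orientation of a Hamiltonian cycle.
\end{theorem}

The connectivity depends neither on the order of $D$ nor on the orientation. In particular $D$ may have bounded minimum degree and may be far from an expander. The complete bipartite digraph with parts of sizes $a$ and $a-1$ shows that $k(a)\ge a$. Our proof uses compactness and gives no explicit upper bound.

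Gallai and Milgram \cite{GM} proved that $\alpha(D)$ disjoint directed paths suffice to cover $D$. We obtain a version for arbitrary orientations.

\begin{corollary}
Let $D$ be an $n$-vertex digraph with $\alpha(D)\le a$, and let $P$ be an oriented path on $n$ vertices. Then $D$ contains a digraph obtained from $P$ by deleting at most $2k(a)$ edges.
\end{corollary}

\begin{proof}
Add $k(a)$ new vertices, joined in both directions to all other vertices. Extend $P$ to a cycle on $n+k(a)$ vertices and embed this cycle by Theorem \ref{main}. Replace the new vertices on the copy of $P$ by the vertices of $D$ which the copy misses.
\end{proof}

When the blocks are short, no assumption on the directions of the edges of $D$ is needed.

\begin{theorem}\label{main2}
For all $a,b$ there exists $k$ such that every orientation of a $k$-connected $n$-vertex graph with independence number at most $a$ contains every non-directed oriented cycle on $n$ vertices whose blocks have length at most $b$. In particular, if $n$ is even, it has an anti-directed Hamiltonian cycle.
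\end{theorem}

Here the dependence on $b$ cannot be removed.

\begin{example}
Take two large transitive tournaments and a matching directed from the first $k$ vertices of one to the last $k$ vertices of the other. The underlying graph is $k$-connected and has independence number $2$. Every oriented Hamiltonian cycle uses the matching, and so has a block of length less than $2k$.
\end{example}

\section{Overview}

We split the digraph into boundedly many dense \emph{pieces}, whose sizes may have very different orders of magnitude. Section \ref{sec:inside} shows that a piece can be covered exactly by prescribed paths whose blocks are short compared with the piece. Section \ref{sec:between} shows how to travel between pieces along an arbitrary orientation while keeping the unused part of the digraph highly connected. Pieces which are too small to hold many blocks are absorbed into a few blocks of the cycle.

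We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and Section \ref{sec:inside} uses the idea of iterative absorption (see \cite{Min}). Assigning segments of the cycle to dense parts follows \cite{DKMOT,DT}. The combination of small dominating structures with linkedness comes from \cite{KLOP} and is also used in \cite{BI}.

Fix $a$. \emph{From now on all digraphs have independence number at most $a$.} Put $L=4a$ and $c_0=32a^2$. We write $|P|$ for the number of vertices of a path $P$. We write $A\Rightarrow B$ if $A$ and $B$ are disjoint and all edges from $A$ to $B$ are present. The words \emph{neighbor} and \emph{connected}, without qualification, refer to the underlying graph.

Suppose that Theorem \ref{main} fails. For each $k$ choose a $k$-strong digraph $D$, with vertex set $V$ of size $n$, and an oriented cycle $C$ on $n$ vertices which $D$ does not contain. We suppress the index $k$ and take limits along a fixed non-principal ultrafilter. Assertions are meant to hold for a set of indices in the ultrafilter, and constants do not depend on $k$. Thus every nonnegative quantity is either \emph{bounded} or tends to infinity, in which case we call it \emph{unbounded}. A choice among boundedly many alternatives may be taken to be constant. Anything which can be done $N$ times for every constant $N$ can be done unboundedly many times.

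We need the following known form of the Gallai--Milgram theorem (see \cite{BM}).

\begin{lemma}\label{GM}
The vertices of $r>a$ disjoint directed paths can be partitioned into $r-1$ directed paths, each starting at one of the old first vertices and ending at one of the old last vertices. In particular, every set $A$ can be partitioned into at most $a$ directed paths, one of which has at least $|A|/a$ vertices.
\end{lemma}

\begin{proof}
There is an edge $(y,z)$ between two last vertices. If $z$ forms a path by itself, append it to $y$. Otherwise let $x$ be its predecessor, delete $z$, and use induction on the number of vertices. If $x$ is a last vertex of the new family, append $z$ to $x$. If not, then $y$ is a last vertex, and we append $z$ to $y$.
\end{proof}

Call $v\in A$ \emph{typical} in $A$ if it has at least $|A|/(12a)$ in-neighbors and at least $|A|/(12a)$ out-neighbors in $A$.

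\begin{observation}\label{basic}
Let $A$ be a set of unbounded size and let $K$ be a constant.
\begin{enumerate}
\item For $d\ge1$, at most $3ad$ vertices of $A$ have fewer than $d$ out-neighbors in $A$, and likewise for in-neighbors. Hence at least half of $A$ is typical.
\item There are disjoint $X,R,Y\subseteq A$ with $X\Rightarrow R\Rightarrow Y$, where $R$ spans a transitive tournament on $K$ vertices and $|X|,|Y|\ge c|A|$ for some $c=c(a,K)>0$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) follows from Tur\'an's theorem. By (i) there are $\Omega(|A|^3)$ directed paths $xry$ in $A$. By convexity, for any constant $K'$ there is a $K'$-set whose common in-neighborhood and common out-neighborhood both have size $\Omega(|A|)$. Ramsey's theorem gives $R$ inside it.
\end{proof}

The next lemma extends an argument which DeBiasio and Molla \cite{DM} used for anti-directed paths.

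\begin{lemma}\label{paths}
Every set $A$ of at least $c_0q$ vertices contains every oriented path on $q$ vertices.
\end{lemma}

\begin{proof}
The set $A$ spans at least $|A|^2/(4a)$ edges, so some partition $\{X,Y\}$ has at least $|A|^2/(16a)$ edges from $X$ to $Y$. Passing to nonempty subsets, we may assume that each vertex lies in at least $|A|/(16a)\ge2aq$ of these edges. Embed the path block by block, with sources in $X$ and sinks in $Y$. This is possible because, by Lemma \ref{GM}, the unused out-neighbors in $Y$ of any $x\in X$ contain a directed path on $q$ vertices, as do the unused in-neighbors in $X$ of any $y\in Y$.
\end{proof}

A set $U$ is \emph{$\gamma$-dense} if for every partition $\{A,B\}$ of $U$ the underlying graph has at least $\gamma|A||B|$ edges between $A$ and $B$. It is \emph{dense} if it has unbounded size and is $\gamma$-dense for some constant $\gamma>0$.

\begin{proposition}\label{pieces}
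Every vertex set can be partitioned into a bounded set and boundedly many dense sets.
\end{proposition}

\begin{proof}
Use induction on $a$. We may assume that the set has unbounded size $m$. Put $d=m/(8a^2)$ and repeatedly delete vertices with fewer than $d$ remaining neighbors. The deleted set is $\lceil d\rceil$-colorable, so the remaining set $U$ has at least $m/2$ vertices. Any $a$ deleted vertices therefore have a common non-neighbor in $U$. So the deleted set has independence number at most $a-1$, and induction applies to it.

Partition $U$ into as many parts of size $\Omega(m)$ as possible, with $o(m^2)$ edges between different parts. The maximum exists since each part has size at least $d-o(m)$. Only $o(m)$ vertices have fewer than $d/2$ neighbors in their own part. Move each of them to a part in which it has $\Omega(m)$ neighbors. If a part now had a partition $\{A,B\}$ with $o(|A||B|)$ edges across, the minimum degree would give $|A|,|B|=\Omega(m)$, contrary to maximality.
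\end{proof}

\begin{observation}\label{dense}
\begin{enumerate}
\item Deleting at most $\gamma|U|/8$ vertices from a $\gamma$-dense set $U$ leaves a $\gamma/2$-dense set.
\item Adding to a dense set $U$ any $O(|U|)$ vertices, each with $\Omega(|U|)$ neighbors in $U$, gives a dense set.
\item There is $\gamma_0=\gamma_0(a)>0$ such that every set $A$ of unbounded size has a $\gamma_0$-dense subset of size at least $\gamma_0|A|$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), add the deleted vertices to the larger side of a given partition. For (ii), suppose that $\{A,B\}$ has $o(|A||B|)$ edges across and that $B$ contains half of $U$. Then $|A\cap U|=o(|U|)$, so each vertex of $A$ has $\Omega(|U|)$ neighbors in $B$, a contradiction. If (iii) failed for every $\gamma_0$, a sequence of counterexamples with $\gamma_0\to0$ would contradict Proposition \ref{pieces}, which holds for any sequence of digraphs.
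\end{proof}

Finally, we choose a scale for the blocks.

\begin{lemma}\label{scale}
Let $P$ be an oriented path or non-directed cycle with an unbounded number $m$ of vertices and all blocks of length $o(m)$. There are an unbounded $\omega$ and a power of two $\ell=o(m)$ such that
\begin{enumerate}
\item at least $\omega$ blocks have length in $[\ell,2\ell)$, and
\item all but $o(m)$ vertices are at distance at least $\omega\lambda$ along $P$ from every block of length $\lambda\ge2\ell$.
\end{enumerate}
\end{lemma}

We call the blocks in (i) \emph{special} and the vertices in (ii) \emph{calm}.

\begin{proof}
Let $\lambda^*$ be the largest block length and choose $\omega$ with $\omega^2\lambda^*=o(m)$. Group the blocks by the interval $[2^j,2^{j+1})$ containing their length. The groups with fewer than $\omega$ members have total length at most $4\omega\lambda^*=o(m)$. So some group has at least $\omega$ members, and we take $\ell=2^j$ for the last such group. At most $(2\omega+2)4\omega\lambda^*=o(m)$ vertices violate (ii).
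\end{proof}

\section{Inside a Piece}\label{sec:inside}

A copy of an oriented path is \emph{from $A$ to $B$} if its first vertex is in $A$ and its last vertex is in $B$. The goal of this section is the following theorem.

\begin{theorem}\label{fill}
Let $U$ be dense. Let $P_1,\dots,P_s$ be boundedly many oriented paths, each with at least $L$ blocks, all of length $o(|U|)$. Let $A_j,B_j\subseteq U$ have size $\Omega(|U|)$ for $j\in[s]$. If $\sum_j|P_j|=|U|$, then $U$ can be partitioned into copies of the $P_j$ from $A_j$ to $B_j$.
\end{theorem}

\begin{lemma}\label{cover}
There is a positive integer $K_1=K_1(a)$ with the following property. Let $U,P_j,A_j,B_j$ be as in Theorem \ref{fill}, except that $\sum_j|P_j|=|U|-K_1\ell$, where $1\le\ell=o(|U|)$. Suppose that $|P_s|=\Omega(|U|)$ and that the last vertex of $P_s$ is calm for $\ell$ and some unbounded $\omega$. Let $H_0\subseteq U$ be $\gamma_0$-dense of size $\Omega(|U|)$. Then $U$ contains disjoint copies of the $P_j$ from $A_j$ to $B_j$ which cover $U\setminus H_0$.
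\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{fill}]
Apply Lemma \ref{scale} to a longest path, say $P_s$. We reserve some subpaths of $P_s$ and some vertices of $U$ so that these vertices, with any $K_1\ell$ vertices of a set $X$ of size $\Omega(|U|)$, form copies of the subpaths. The ends of the copies will be fixed typical vertices of $U$.

Suppose that $\ell$ is bounded, and put $K=8\ell(K_1\ell+1)$. Among the typical vertices find $X\Rightarrow R$, where $R$ spans a transitive tournament on $K$ vertices. Reserve a subpath on $K+K_1\ell$ vertices starting at a calm vertex near the middle of $P_s$. Its blocks are shorter than $2\ell$, so it has $K_1\ell$ internal sources. The other $K$ vertices embed in $R$, and any vertices of $X$ can serve as these sources.

Suppose that $\ell$ is unbounded, and put $K=a+4K_1$. Repeated use of Observation \ref{basic}.(ii) gives disjoint sets of typical vertices
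\[
R\Rightarrow X\Rightarrow R'\Rightarrow Y\Rightarrow R'',\qquad |R|=|R'|=|R''|=K,\quad |X|,|Y|=\Omega(|U|).
\]
Reserve $R\cup R'\cup R''$ and a directed path $\Phi$ in $Y$ on $K\ell/2-K_1\ell$ vertices. Take $K$ special blocks, with unboundedly many blocks before, between and after them, and reserve $\ell/2+3$ consecutive vertices in each. By Lemma \ref{GM}, any $K_1\ell$ vertices of $X$ can be partitioned into exactly $K$ directed paths $Q_i$ with $1\le|Q_i|\le\ell/4$. Cut $\Phi$ into paths $\Phi_i$ with $|Q_i|+|\Phi_i|=\ell/2$. The paths $r_iQ_ir_i'\Phi_ir_i''$ are the required copies, where $r_i,r_i',r_i''$ enumerate $R,R',R''$.

In either case remove the reserved subpaths from $P_s$. Choose a calm vertex near the middle of a longest remaining subpath. Remove the vertex following it as well, and map that vertex to a new typical vertex, which we exclude from $X$. Choose $H_0\subseteq X$ by Observation \ref{dense}.(iii). Apply Lemma \ref{cover} to the remaining paths and vertices, requiring each new end to lie in the appropriate in- or out-neighborhood of a typical vertex. The $K_1\ell$ uncovered vertices lie in $X$ and complete the embedding.
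\end{proof}

\subsection{Connecting}

\begin{lemma}\label{connect}
For every $\rho>0$ there is $\ep\in(0,\rho)$ with the following property. If $X$ is $\rho|X|$-connected, $A,B\subseteq X$ have size at least $\rho|X|$, and $P$ has at least $L$ blocks and at most $\ep|X|$ vertices, then $X$ contains a copy of $P$ from $A$ to $B$.
\end{lemma}

\begin{proof}
An induced path has at most $2a$ vertices. Taking shortest paths greedily, we find $\rho|X|/(4a)$ disjoint $A$--$B$ paths of this size in the underlying graph. At least a $4^{-a}$ fraction of them have the same length $r<2a$ and the same orientation. Write these as $x_j^0\dots x_j^r$, $j\in J_0$.

Since $P$ has at least $2r$ blocks, we can delete $r$ of its edges, leaving consecutive subpaths $P^0,\dots,P^r$, so that the $i$th deleted edge is oriented like the edges between $x_j^{i-1}$ and $x_j^i$. Let $J_{i+1}$ consist of those $j\in J_i$ for which $\{x_{j'}^i:j'\in J_i\}$ contains a copy of $P^i$ ending at $x_j^i$. By Lemma \ref{paths}, $|J_i\setminus J_{i+1}|<c_0|P|$. So $J_{r+1}\ne\emptyset$ if $\ep$ is small, and tracing back from one of its elements gives the copy of $P$.
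\end{proof}

\begin{lemma}\label{sample}
For every $\gamma>0$ there is $\rho>0$ such that, for all large $m$, a uniformly random $m$-subset $X$ of a $\gamma$-dense set $H$ is $\rho m$-connected with probability at least $1-e^{-\rho m}$. In particular, a dense set $U$ is $\Omega(|U|)$-connected.
\end{lemma}

\begin{proof}
Put $h=|H|$. For $x\in H$ let $N_1(x)$ be its neighborhood in $H$, which has size at least $\gamma h/2$. Obtain $N_{j+1}(x)$ from $N_j(x)$ by adding the vertices with at least $\gamma^2h/4$ neighbors in $N_j(x)$. By density, each step adds at least a $\gamma/2$ fraction of the missing vertices. Once at most $\gamma h/4$ are missing, the next step adds them all. So we reach $H$ in a number of steps bounded in terms of $\gamma$.

By the Chernoff bound, the following fails with probability exponentially small in $m$: whenever $x,v\in X$ and $v\in N_{j+1}(x)\setminus N_j(x)$, the vertex $v$ has at least $\gamma^2m/8$ neighbors in $N_j(x)\cap X$. If it holds, then after deleting fewer than $\gamma^2m/8$ other vertices of $X$ we can still descend from any $v$ to $N_1(x)$, and hence to $x$.
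\end{proof}

When a vertex of a path is embedded and the next one is not, the \emph{target set} of the next vertex is the in- or out-neighborhood in which it must be placed.

\begin{lemma}\label{escape}
Let $x_1x_2\dots$ be an oriented path with at least two blocks, the first of length at most $\lambda$. Let $A$ be a set of at least $2a(\lambda+1)$ vertices, each with at least $2d$ neighbors in a set $X$. Then for some $j\le\lambda+1$ we can embed $x_1\dots x_j$ in $A$ so that the target set of $x_{j+1}$ has at least $d$ vertices in $X$.
\end{lemma}

\begin{proof}
By symmetry, assume that half of the vertices of $A$ have at least $d$ out-neighbors in $X$. Let $j$ be least such that $(x_j,x_{j+1})$ is an edge. Then $x_j\dots x_1$ is a directed path, and it embeds in that half by Lemma \ref{GM}.
\end{proof}

\subsection{Covering}

An \emph{out-segment} of a path $P$ is a subpath, containing neither end of $P$, such that both edges joining it to the rest of $P$ point away from it. \emph{In-segments} are defined symmetrically.

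\begin{lemma}\label{segments}
There is $K_2=K_2(a)$ such that the following hold whenever all blocks of $P$ have length at most $\lambda$.
\begin{enumerate}
\item If $q\ge1$ and $|P|\ge q+6\lambda$, then $P$ has an out-segment with between $q/2$ and $q$ vertices which starts within distance $4\lambda$ of the start of $P$.
\item If $|Y|\le\lambda$ and $|P|\ge K_2\lambda$, then $Y$ can be partitioned into copies of disjoint out-segments of $P$, such that each subpath left by deleting these segments has at least $L$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Number the vertices along $P$ and let $i$ be the first internal source. Let $j\le i+q-1$ be largest such that $(j,j+1)$ is an edge. If $j-i+1\ge q/2$, take the segment from $i$ to $j$. Otherwise a backward block of length at least $\lceil q/2\rceil$ starts at $j+1$, and we take its last $\lceil q/2\rceil$ vertices.

(ii) Choose $r$ with $(1-1/(4c_0))^r\le1/w$, where $w=2(r+a)+1$, and put $K_2=w(L+10)$. We use induction on $\lambda$. Split $P$ into $w$ intervals with at least $(L+10)\lambda$ vertices each. We work in the even-numbered intervals, and the others provide the separation.

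In each of the first $r$ of them use (i) with $q=\max\{1,\lfloor|Y|/c_0\rfloor\}$, embed the segment in $Y$ by Lemma \ref{paths}, and delete its image from $Y$. Each step removes at least a $1/(4c_0)$ fraction of $Y$, so $y\le\lambda/w$ vertices remain. Assume $y>0$. A block of length at least $y$ contains directed out-segments of all sizes up to $y$. So if each of the other $a$ intervals meets such a block, Lemma \ref{GM} finishes the proof. Otherwise one of them has all blocks shorter than $y$. It has at least $K_2y$ vertices, and induction applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
Choose constants $1/K_0\ll\theta\ll\ep\ll\rho\ll\gamma_0$ depending only on $a$, with $K_0$ an integer and $\ep$ valid in Lemma \ref{connect} for $\rho/4$. Put $K_1=K_0-\lceil\ep K_0/2\rceil$.

As in the proof of Lemma \ref{sample}, there is a chain $H_0\subseteq H_1\subseteq\dots\subseteq H_r=U$ of bounded length in which each vertex of $H_{j+1}$ has $\Omega(|U|)$ neighbors in $H_j$. Each $H_j$ is dense by Observation \ref{dense}.(ii). Choose further constants $\zeta,1/i_0\ll\theta'\ll\ep'\ll\rho'$, small in terms of all the data so far. Let $(\rho_i,\ep_i,\theta_i)$ be $(\rho,\ep,\theta)$ for $i<i_0$ and $(\rho',\ep',\theta')$ otherwise. Put $m_i=2^iK_0\ell$, and let $z$ be largest with $m_z\le\zeta|U|$. Note that $z$ is unbounded.

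For $i=z,z-1,\dots,0$ choose a random $m_i$-set $X_i$ among the vertices of $H_j$ not yet chosen, where $j=\min\{r,\max\{0,i-i_0\}\}$. Let $X_{z+1}$ be the rest of $U$. By Observation \ref{dense}.(i), Lemma \ref{sample} and the Chernoff bound, we may assume for all $i\le z$ that
\begin{itemize}
\item $X_i$ is $\rho_im_i$-connected;
\item each vertex of $X_{i+1}$ has at least $\rho_im_i$ neighbors in $X_i$;
\item if $i\ge i_0+r$, then each $A_j$ and $B_j$ has at least $\rho_im_i$ vertices in $X_i$.
\end{itemize}
Indeed, the failure probability at step $i$ is exponentially small in $m_i$, at a rate which depends only on $a$ when $i<i_0$. So these probabilities have small sum.

We embed in stages $i=z,\dots,0$. Stage $i$ covers the set $Y$ of unused vertices of $X_{i+1}$, and otherwise uses only at most $\ep_im_i/10$ vertices of $X_i$. After stage $z$ the unembedded part will be a single subpath $P$ of $P_s$. We regard $A_j,B_j$ as the target sets of the ends of $P_j$. We maintain that at the start of stage $i$ every target set has at least $\rho_im_i/2$ vertices in $X_i$, and that the end of $P$ is within distance $O(\ell)$ of the end of $P_s$.

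Consider a stage $i<z$. Since $|P|\le4m_i$, calmness shows that the blocks of $P$ have length at most $\max\{2\ell,O(m_i/\omega)\}$, which is at most $\lambda:=\lceil\theta_im_i\rceil$. The number of unembedded vertices is always the number of unused vertices minus $K_1\ell$. Throughout the stage it therefore exceeds the current size of $Y$ by at least $\ep m_i/3$, so we never run out of path.

Split $Y$ into $Y^+$ and $Y^-$, whose vertices have at least $\rho_im_i/2$ out-neighbors and in-neighbors in $X_i$, respectively. Moving along $P$, repeatedly skip $(L+2)\lambda$ vertices and embed an out-segment in $Y^+$, using Lemma \ref{segments}.(i) with $q=\max\{1,\lfloor|Y^+|/c_0\rfloor\}$. When at most $\lambda$ vertices of $Y^+$ remain, cover them by Lemma \ref{segments}.(ii) within the next $K_2\lambda$ vertices. Then treat $Y^-$ in the same way with in-segments.

The gaps before and between the segments have at least $L$ blocks each, and total size
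\[
O\bigl(\lambda\log(2m_i/\lambda)\bigr)\le\ep_im_i/20,
\]
where the implicit constant depends only on $a$. Fill them one at a time inside $X_i$ by Lemma \ref{connect}.

The two remaining target sets each have at least $\rho_im_i/4$ unused vertices in $X_i$. If $i\ge1$, apply Lemma \ref{escape} at the start of the unembedded path, so that the new target set has at least $\rho_{i-1}m_{i-1}/2$ vertices in $X_{i-1}$. If $1\le i\le i_0+r$, do the same at its end. For larger $i$ the set $B_s$ is already large enough in $X_{i-1}$. The end is moved boundedly many times, by at most $2\ell$ each time, so the conditions are maintained.

Stage $z$ is the same, with $\lambda=o(|U|)$ the largest block length, except that we first deal with $P_1,\dots,P_{s-1}$. For each of them in turn, embed segments in the larger of $Y^+,Y^-$ as above, with $q$ capped at half the number of vertices still ahead on the path. Stop when at most $\ep'm_z/(40s)$ vertices are ahead, and treat these as one more gap. Since $\zeta|U|$ is much smaller than $|P_s|$, the set $Y$ keeps size $\Omega(|U|)$, so this takes boundedly many segments. All other gaps in this stage have total size $O(\lambda\log(|U|/\lambda))=o(|U|)$.

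After stage $0$ all unused vertices lie in $X_0\subseteq H_0$. The unembedded path has between $\ep m_0/3$ and $2\ep m_0/3$ vertices, and hence at least $L$ blocks. Embed it by Lemma \ref{connect}.
\end{proof}

\section{Between the Pieces}\label{sec:between}

By Proposition \ref{pieces}, write $V=V_0\cup V_1\cup\dots\cup V_t$, where $V_0$ is bounded, the \emph{pieces} $V_1,\dots,V_t$ are dense, and $|V_1|\ge\dots\ge|V_t|$. Then $|V_1|=\Omega(n)$. We may assume $V_0\neq\emptyset$. Call $W\subseteq V$ \emph{admissible} if $D[W]$ has unbounded strong connectivity and $|V_i\setminus W|=o(|V_i|)$ for all $i\in[t]$.

\subsection{Preliminary results}

The paths we construct may be much longer than the connectivity of $D$. We show here that they can still be chosen so as to leave an admissible set.

Given a set $Q$ of $2h$ vertices, call a vertex \emph{bad for $Q$} if it is not in $Q$ and has fewer than $h/(4a)$ in-neighbors or fewer than $h/(4a)$ out-neighbors in $Q$.

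\begin{lemma}\label{hubs}
Every digraph on at least $2h$ vertices has a random $2h$-set $Q$ such that each vertex is bad for $Q$ with probability at most $2e^{-h/(16a)}$.
\end{lemma}

\begin{proof}
Harutyunyan, Le, Newman and Thomass\'e \cite{HLNT} proved that every digraph with independence number at most $a$ has a probability distribution on its vertices which gives each closed in-neighborhood mass at least $1/(2a)$. Choose $h$ vertices in turn, each from such a distribution on the digraph of vertices not yet chosen. Choose $h$ more in the same way for out-neighborhoods. The Chernoff bound gives the result.
\end{proof}

The next lemma replaces a union bound over the vertices, which we cannot afford.

\begin{lemma}\label{thin}
Suppose that all in- and out-degrees are at least $2c$, where $c\ge1$ is an integer. Let $Z$ be a random set with $\Pr(v\in Z)\le\ep$ for all $v$. With probability at least $1-12ac\ep$, every vertex has at least $c$ in-neighbors and at least $c$ out-neighbors outside $Z$.
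\end{lemma}

\begin{proof}
Say that $v$ fails if it has fewer than $c$ in-neighbors outside $Z$. By Markov's inequality, a given vertex fails with probability at most $2\ep$. Suppose that some vertex fails with probability $p>0$, and on this event select a failing vertex $v$. Take independent copies $(Z,v)$ and $(Z',v')$ conditioned on the event.

By the Motzkin--Straus inequality \cite{MS}, two independent identically distributed vertices are equal or adjacent with probability at least $1/a$. So $v'$ lies in the closed in-neighborhood of $v$ with probability at least $1/(2a)$. That neighborhood has at most $c$ vertices outside $Z$. We have $\Pr(v'\in Z)\le\ep/p$, and $v'$ takes any given value with probability at most $2\ep/p$. Hence $1/(2a)\le(2c+1)\ep/p$, so $p\le6ac\ep$. The same holds for out-neighbors.
\end{proof}

\begin{lemma}\label{remove}
Let $W$ be admissible, let $T\subseteq W$ be bounded, and let $\mathcal Z$ be a family of subsets of $W\setminus T$. Suppose that every admissible $W'$ with $T\subseteq W'\subseteq W$ contains unboundedly many disjoint members of $\mathcal Z$. Then there is $Z\in\mathcal Z$ such that every set between $W\setminus Z$ and $W$ is admissible.
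\end{lemma}

\begin{proof}
Let $h$ tend to infinity sufficiently slowly. By Lemma \ref{hubs}, choose $Q_1$ in $D[W]$ and then $Q_2$ in $D[W\setminus Q_1]$, with sets of bad vertices $B_1$ and $B_2$. Apply Theorem \ref{thm:known}.(ii) to distinct out- and in-neighbors of the vertices of $Q_1\cup Q_2$. This gives $2^h$ disjoint subsets of $W\setminus(Q_1\cup Q_2)$, each containing the interiors of $h$ internally disjoint directed paths for every ordered pair in $Q_1\cup Q_2$. Call them linking sets, and let $X$ be a uniformly random one.

Suppose that $W''\subseteq W$ contains $Q_j$ and a linking set. Suppose also that every vertex of $W$ has unboundedly many in- and out-neighbors in $W''$ which are not bad for $Q_j$. Then every set between $W''$ and $W$ has unbounded strong connectivity. Indeed, after a bounded deletion each vertex still reaches $Q_j$, and is reached from it, in at most two steps, and the vertices of $Q_j$ still reach each other.

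Apply Lemma \ref{thin} in $D[W]$ to $B_1\cup B_2\cup X$ with $c=3h$. By the previous paragraph with $j=2$, and Markov's inequality for each $|X\cap V_i|$, the set $W'=(W\setminus(X\cup Q_1))\cup T$ is admissible, with uniform bounds, on an event of probability $1-o(1)$. Applying the hypothesis to the worst such outcome gives an unbounded $N$ such that each of these sets $W'$ contains $N$ disjoint members of $\mathcal Z$. Let $Z$ be a uniformly random one of them, and let $Z=\emptyset$ off the event.

Now $Z$ avoids $X\cup Q_1$, and $\max_v\Pr(v\in Z\cup B_1)=o(1)$. Apply Lemma \ref{thin} to $Z\cup B_1$ with $c$ growing slowly. The second paragraph with $j=1$ and Markov's inequality show that $Z$ is as required with probability $1-o(1)$.
\end{proof}

We will construct boundedly many objects in succession, always inside a current admissible set $W$. A bounded set $T\subseteq W$ holds the vertices which are reserved, or are needed as ends of later objects. To \emph{set aside} an object means to find it in $W$, avoiding $T$ except at prescribed ends, and then to pass to an admissible subset which avoids it. We keep $T$ and any bounded number of new ends, which join $T$.

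By Lemma \ref{remove}, we can set aside an object whenever every admissible set containing $T$ has unboundedly many candidates, disjoint apart from prescribed ends. For example, we can set aside a directed path between two given vertices, by Menger's theorem. An object which is set aside uses $o(|V_i|)$ vertices of each piece $V_i$.

\subsection{Routing}

An end of an embedded subpath is \emph{open in $V_i$} if the target set of the next vertex contains $\Omega(|V_i|)$ vertices of $V_i$. Suppose that two ends are open in $V_i$, and that the gap between them has at least $L$ blocks and $o(|V_i|)$ vertices. By Lemmas \ref{connect} and \ref{sample}, we can then set aside a copy of the gap inside $V_i$.

\begin{lemma}\label{route}
There is a constant $\Lambda=\Lambda(a,t)$ with the following property. Let $v\in T$, and let $P$ be an oriented path with $\Lambda$ blocks, all of length $o(n)$. Then we can set aside a copy of a proper initial segment of $P$ which starts at $v$ and whose other end is open in $V_1$.
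\end{lemma}

We call this copy a \emph{route} from $v$.

\begin{proof}
For $1\le\lambda=o(n)$ let $j(\lambda)\ge1$ be the number of pieces with $\lambda=o(|V_i|)$. Fix an admissible set $W$ and a large constant $M$. Call a vertex \emph{roomy} if it lies in $W\cap V_i$ for some $i\le j(\lambda)$ and has at least $M\lambda$ in-neighbors and $M\lambda$ out-neighbors there. By Observation \ref{basic}.(i), only $O(\lambda)$ vertices of $W$ are not roomy. So among disjoint paths with no roomy internal vertex, only boundedly many have more than $\lambda/4$ internal vertices. Menger's theorem therefore gives unboundedly many directed paths with at most $\lambda/4$ internal vertices of each of the following kinds.
\begin{enumerate}[label=(L\arabic*)]
\item Paths from a given vertex to roomy vertices, otherwise disjoint.
\item Disjoint paths from roomy vertices in $\bigcup_{i\in I}V_i$ to roomy vertices outside this union, for a given nonempty $I\subsetneq[j(\lambda)]$.
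\end{enumerate}
We call them \emph{links}. A link has at most $\lambda$ edges. The same statements hold with all directions reversed.

If the first vertex of a block of length $\lambda$ is embedded, we can set aside a copy of the block. To do so, take a link (L1) and complete it by Lemma \ref{GM} in the appropriate neighborhood of its roomy end. Since $M$ is arbitrary, there are unboundedly many disjoint candidates.

Give a block of length $\lambda$ the \emph{rank} $j(\lambda)$ if $\lambda$ is unbounded, and $t+1$ otherwise. Put $N=(t+2)(L+10)$ and $\Lambda=N^{t+1}$. Any sequence of $N^r$ numbers taking at most $r$ values has an interval whose minimum occurs at least $N$ times in it. Indeed, if the whole sequence is not such an interval, then some $N^{r-1}$ consecutive terms avoid its minimum, and we use induction.

Choose such an interval $J$ of blocks of $P$, with minimum rank $j'$, and put $j=\min\{j',t\}$. All blocks of $J$ have length $o(|V_j|)$. Choose blocks $b_1,\dots,b_j$ of rank $j'$ in this order, with at least $L+8$ blocks of $J$ before, between and after them.

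Embed $P$ block by block up to the start of $b_1$. Continue with a link (L1) for the length $\lambda$ of $b_1$, and apply Lemma \ref{escape} in the neighborhood of its roomy end. This makes the end open in some $V_{i_1}$ with $i_1\le j$. The lemma applies for large $M$ because the relevant directed subpath has length $O(\lambda)$. If $\lambda$ is unbounded, this subpath lies inside $b_1$. If $\lambda$ is bounded, all blocks of $J$ are bounded.

For $r=2,\dots,j$, embed part of $b_r$ as a link (L2) with $I=\{i_1,\dots,i_{r-1}\}$, placing it in the middle of the block. Extend it on both sides by Lemma \ref{escape} in the same way. We thus set aside a subpath, lying within $b_r$ and the two adjacent blocks, whose first end is open in a piece indexed by $I$ and whose last end is open in a new piece $V_{i_r}$ with $i_r\le j$.

Now $1\in\{i_1,\dots,i_j\}$. Tracing back from $V_1$, we find a subsequence of these subpaths which leads from $V_{i_1}$ to $V_1$, with consecutive ends open in the same piece. Discard the other subpaths and fill the gaps inside the pieces.
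\end{proof}

\subsection{Absorbing}

\begin{lemma}\label{absorb}
Let $T$ be a bounded set and let $K$ be a positive integer constant. There are a bounded set $F\supseteq T$ and a random triple $(Q,\cA,B)$ with the following properties. The set $Q$ is bounded and avoids $F$. The family $\cA$ consists of boundedly many disjoint directed paths on at most seven vertices which avoid $T\cup Q$. Also $\Pr(v\in B)\le1/K$ for every $v$.

Moreover, let $Z$ be a random set, possibly depending on the triple, with $\max_v\Pr(v\in Z)=o(1)$. Put $V'=V\setminus(F\cup Q\cup V(\cA)\cup Z)$. With probability at least $2/3$, for every $Y\subseteq V'$ there is a bounded set $Y^*\subseteq V'$, depending only on $Y\cap B$ once the outcome is fixed, such that the following holds. The paths of $\cA$ can be replaced by directed paths with the same first and last vertices, each on at most $|Y|/K+O(1)$ vertices, which partition $V(\cA)\cup Q\cup Y\cup Y^*$.
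\end{lemma}

\begin{proof}
Let $h$ be a large constant, and put
\[
m=32a(a+K),\qquad \delta=1/(64a^2),\qquad c=31ah^2,\qquad s=|T|+c.
\]
Call a directed path \emph{short} if it has between one and five vertices. A \emph{$(q,q')$-gadget} consists of $a$ short paths $P_1,\dots,P_a$ and vertices $x_1,\dots,x_a,y_1,\dots,y_a$, all disjoint and avoiding $q,q'$, such that
\begin{itemize}
\item every $x_i$ sends an edge to $q$ and to the first vertex of every $P_j$;
\item every $y_i$ receives an edge from $q'$ and from the last vertex of every $P_j$.
\end{itemize}
The $a$ paths $x_iP_iy_i$ can absorb any directed path $P$ from $q$ to $q'$ which avoids the gadget. Indeed, apply Lemma \ref{GM} to $P,P_1,\dots,P_a$, and attach $x_i$ and $y_i$ to the $i$th resulting path.

Call a short path \emph{poor} if some set of at most $s$ vertices meets every gadget for its pair of ends. We claim that there are only boundedly many disjoint poor paths. Otherwise Ramsey's theorem gives a sequence of $2(s+3a)+1$ of them whose first vertices span a transitive tournament in increasing or decreasing order, and likewise for the last vertices. Given any $s$ vertices, at least $3a$ paths on each side of the middle path avoid them. Take the $a$ nearest of these on one side as the $P_j$. Take the $x_i$ and $y_i$ as first and last vertices of distinct paths further out, on the appropriate sides. So the middle path is not poor, which proves the claim.

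Let $F$ be the union of $T$ and a maximal family of disjoint poor paths. Choose $Q$ in $D-F$ by Lemma \ref{hubs}, and let $B$ be its set of bad vertices. For each pair $q,q'\in Q$ joined by a short path in $D-F$, including $q=q'$, greedily choose a gadget avoiding $T$, $Q$ and the earlier gadgets. These use at most $28ah^2$ vertices. Let $\cA$ consist of their paths $x_iP_iy_i$.

Apply Lemma \ref{thin} in $D-F$ to $B\cup Z$. Since $c$ is polynomial in $h$, with probability at least $2/3$ every vertex of $D-F$ has at least $2m$ in-neighbors and $2m$ out-neighbors in $V'\setminus B$. Fix such an outcome, and let $Y\subseteq V'$.

An \emph{entry} of $v\in V'\cap B$ is an in-neighbor in $V'\setminus B$, and an \emph{exit} is an out-neighbor there. A vertex of $V'\setminus B$ is its own only entry and exit. For $u\in V'\setminus B$ put $H(u)=N^-(u)\cap Q$, so $|H(u)|\ge h/(4a)$.

Partition $Y\cap B$ into at most $a+K$ directed paths on at most $\lceil|Y\cap B|/K\rceil$ vertices, and cut each of them as follows. Choose an unused entry $u$ of its first vertex. Let $v'$ be the last vertex of the path which has an entry $u'$ with $|H(u)\cap H(u')|\ge\delta h$. Choose an unused exit $w$ of $v'$. Cut after $v'$, obtaining a directed path from $u$ to $w$, and repeat on the rest.

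The sets $H(u)$ arising from one path have pairwise intersections smaller than $\delta h$. There are fewer than $16a$ of them, since otherwise their union would have more than $4h-128a^2\delta h=|Q|$ elements. Let $Y^*$ consist of all the chosen vertices $u$ and $w$. Then partition and cut $Y\setminus(B\cup Y^*)$ in the same way, which adds no vertices.

We now have at most $m$ disjoint paths covering exactly $Y\cup Y^*$. Since $\delta h\ge2m$, we can extend them by distinct vertices $q\in H(u)\cap H(u')$ and $q'\in N^+(w)\cap Q$. The walk through $q,u',v',w,q'$ contains a short path, so there is a $(q,q')$-gadget to absorb the extended path. Absorb each unused $q\in Q$ in its $(q,q)$-gadget. No gadget is used twice, which gives the bound on the sizes.
\end{proof}

We use this lemma in the following way. Given $(Q,\cA,B)$, we set aside a \emph{frame}, consisting of boundedly many objects, with $F\cup Q\cup V(\cA)$ reserved. Repeating the construction gives unboundedly many frames which are disjoint outside the reserved set. This is uniform over the triples, because it holds for the worst one. Choose one frame uniformly at random and let $Z$ be its set of unreserved vertices. Then $\max_v\Pr(v\in Z)=o(1)$, as the lemma requires.

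\subsection{Finding the cycle}

We now prove Theorem \ref{main} by finding $C$ in $D$.

\medskip
\noindent\textbf{Case 1:} $C$ has a directed subpath $P^*$ on at least $\beta n$ vertices, for a constant $\beta>0$.

Put $\ep=\beta/20$ and $r=\lceil2c_0/\ep\rceil$. By repeated use of Observation \ref{basic}.(ii), choose boundedly many disjoint triples $R_i\Rightarrow X_i\Rightarrow R_i'$, $i\in[s]$, with $|R_i|=|R_i'|=2r$ and $|X_i|=\Omega(n)$, so that the $X_i$ cover all but $\ep n$ vertices. Apply Lemma \ref{absorb} with $T=\bigcup_i(R_i\cup R_i')$ and $K=\lceil6s/\ep\rceil$.

Every interval of $C$ with $\Omega(n)$ vertices contains either a directed subpath with $\Omega(n)$ vertices, or $2\Lambda+L+2$ consecutive blocks of length $o(n)$. We call the middle vertex of the former a \emph{directed joint}, and the union of the latter a \emph{mixed joint}.

Traverse $C$ in the direction of $P^*$, starting with a directed joint at distance $\lfloor\ep n\rfloor$ before the end of $P^*$. Choose further joints in turn. Assign the stretch between two consecutive joints to some $X_i$, and give it between $(1-3\ep)|X_i|/r$ and $(1-2\ep)|X_i|/r$ vertices. Use each $i$ at most $r$ times. Stop at the first joint which, after we have gone round $C$, lies at least $\ep n$ into $P^*$. Each stretch has fewer than $\ep n$ vertices, so we travel at most $(1-\beta+3\ep)n+o(n)$ steps and do not run out of sets $X_i$.

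The frame is built as follows. A vertex of $C$ next to a stretch assigned to $X_i$ is mapped into $R_i$ if its edge points into the stretch, and into $R_i'$ otherwise. At a mixed joint, take routes inward from both ends and fill the gap in $V_1$. At a directed joint other than the first and last, set aside a directed path between the appropriate vertices of $T$. It has $o(n)$ vertices, and we make room for it by shortening the adjacent stretches. Finally, by joining consecutive ends with directed paths, build one directed path $P'$ which leads from the last stretch to the first. It passes through all paths of $\cA$ and all vertices of $F$ not otherwise used.

By Markov's inequality there is an outcome for which the conclusion of Lemma \ref{absorb} holds and $|B\cap X_i|\le\ep|X_i|/2$ for all $i$. Let $Y^*$ be the set associated with $B\cap V'$. Embed the stretches assigned to $X_i$ in $(X_i\cap V')\setminus(B\cup Y^*)$ by Lemma \ref{paths}. This is possible since at least $\ep|X_i|$ of these vertices always remain unused.

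Let $Y$ be the set of unused vertices of $V'$. It contains $B\cap V'$ and $Y^*$, so we can absorb $Y\cup Q$ into $P'$. The resulting cycle is Hamiltonian, and it agrees with $C$ outside one directed subpath. Since both cycles have $n$ vertices, it is a copy of $C$.

\medskip
\noindent\textbf{Case 2:} All blocks of $C$ have length $o(n)$.

Apply Lemma \ref{scale} to $C$. Let $V_1,\dots,V_p$ be the pieces with $\ell=o(|V_i|)$, and let $S$ be the union of the other pieces. Then $p\ge1$ and $|S|\le K_3\ell$ for some positive integer constant $K_3$. If $\ell$ is unbounded, put $\ell'=\ell/8$ and apply Lemma \ref{absorb} with $T=V_0$ and $K=16K_3$. If $\ell$ is bounded, then $S=\emptyset$, and we put $\ell'=1$, $F=V_0$ and $Q=\cA=\emptyset$.

We need a way to adjust the number of vertices used in each piece. For nonempty $I\subsetneq[p]$, an \emph{$I$-slider} is a subpath of $C$ with embeddings numbered $0,\dots,\ell'$, all with the same ends. For some $i\in I$ and $i'\in[p]\setminus I$, embedding $x$ must use $x$ fewer vertices of $V_i$ and $x$ more vertices of $V_{i'}$ than embedding $0$, and the same vertices elsewhere. We show that an $I$-slider can be set aside.

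Suppose that $\ell$ is unbounded. An \emph{elastic edge} is an edge $(w,w')$ together with a directed path $\Phi$ on $\ell$ vertices, all in one piece, such that $\{w\}\Rightarrow V(\Phi)\Rightarrow\{w'\}$. It gives directed paths from $w$ to $w'$ with any number of internal vertices up to $\ell$. If $w$ is roomy for $\lambda=\ell$, we find one by taking $w'$ typical in the out-neighborhood of $w$ in its piece and applying Lemma \ref{GM}. Symmetrically, we can prescribe a roomy $w'$. Take a link (L2) with $\lambda=\ell$ and add an elastic edge at each end, with $\ell'-x$ and $x$ internal vertices respectively. This is an $I$-slider which fits in a special block, and there are unboundedly many disjoint candidates.

Suppose that $\ell$ is bounded. Since $V_0$ is bounded, there is an unbounded matching between two pieces on opposite sides of $I$, with all edges in the same direction. By Ramsey's theorem we may assume that its tails span a transitive tournament, that its heads do too, and that the two orders are equal or opposite. It suffices to find two embeddings of a subpath, with the same ends, which use numbers of heads differing by one; we may number them in either order. Any $14$ consecutive vertices of $C$ contain one of the following.
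\begin{itemize}
\item A directed path $z_1z_2z_3$. Take a matching edge $(u,u')$ in the middle of the order, a tail $x$ before $u$, and a head $y$ after $u'$. Map the path to $xuu'$ or to $uu'y$. Map the other neighbor of $z_1$ to a tail before or after both $x$ and $u$, as its edge requires. Treat the other neighbor of $z_3$ similarly among the heads.
\item An anti-directed path $z_0\dots z_{12}$ whose sinks have even indices. Send either $z_2,\dots,z_6$, or $z_2,z_3,z_4,z_8,z_9,z_{10}$, to heads, and the other vertices to tails. Use the middle of the matching for the crossing edges, and for all sources sent to tails and all sinks sent to heads. Use later tails for the other sinks and earlier heads for the other sources.
\end{itemize}
These objects are bounded, so they can be set aside.

The frame consists of \emph{items}, which are subpaths of $C$ separated by unboundedly many blocks, together with a route leading away from each item on each side. First we place the following items and their routes.
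\begin{enumerate}
\item A single vertex for each element of $F\setminus V(\cA)$.
\item Each path of $\cA$, followed by a link (L1) with $\lambda=\ell$ and an elastic edge with $\ell/8$ internal vertices. This item lies in a special block.
\item For each nonempty $I\subsetneq[p]$, exactly $K_4$ $I$-sliders, each in embedding $0$. Here $K_4$ is a constant with $K_4\ell'\ge2(4t\Lambda+K_3+1)\ell$.
\end{enumerate}
There are unboundedly many special blocks, so the separation can be arranged. Let $g$ be the number of these items. With their routes they occupy $o(n)$ vertices of $C$.

The remaining items are \emph{stays}. A stay in $V_i$, where $2\le i\le p$, is a subpath with calm ends. Its ends are mapped to typical vertices of $V_i$, and its interior is left unembedded and \emph{assigned} to $V_i$. All unembedded vertices of $C$ outside the stays are assigned to $V_1$. Write $u_i$ for the number of unused vertices of $V_i$, and $n_i$ for the number of vertices assigned to it.

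Let $r$ be a large constant. For each $i\in\{2,\dots,p\}$ place $r-1$ stays on $\lfloor|V_i|/r\rfloor$ vertices, with their routes. Then, for each such $i$, place a last stay whose length makes $u_i=n_i$. It has $(1/r+o(1))|V_i|$ vertices. Only then construct the routes of the last stays.

To see that the stays fit, go round $C$. Start each stay between $n/r^2$ and $2n/r^2$ steps after the previous item, skipping past any item which it would approach within distance $n/r^2$. Only $o(n)$ starting points give an end which is not calm. The total length skipped is $O((t+g)n/r)$, which is less than $|V_1|/2$.

The routes of the last stays start at calm vertices, so each has at most $2\Lambda\ell$ new vertices. Hence the completed frame satisfies
\[
\sum_{i=2}^p|u_i-n_i|\le4t\Lambda\ell.
\]

If $\ell$ is unbounded, take an outcome for which the conclusion of Lemma \ref{absorb} holds, where $Z$ includes the whole of each elastic edge. Absorb $Y=S\cap V'$. Each path of $\cA$ gains at most $\ell/16+O(1)$ vertices or loses boundedly many, and we adjust its elastic edge to keep the length of the item fixed. This changes the $u_i$ by at most $|S|+O(1)\le(K_3+1)\ell$ in total.

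Whether or not $\ell$ is bounded, all unused vertices now lie in $V_1\cup\dots\cup V_p$. Therefore
\[
\sum_{i=1}^p(u_i-n_i)=0\qquad\text{and}\qquad\sum_{i=1}^p|u_i-n_i|\le K_4\ell'.
\]
Regard each slider as an arc $(i,i')$ of capacity $\ell'$ in a network on $[p]$. Every cut has capacity at least $K_4\ell'$. By the max-flow min-cut theorem there is an integer flow with net outflow $n_i-u_i$ at each $i$. Setting the sliders according to this flow gives $u_i=n_i$ for all $i\in[p]$.

The unused part of each $V_i$, $i\in[p]$, omits only $o(|V_i|)$ vertices, so it is dense. Boundedly many subpaths are assigned to it, each with unboundedly many blocks, and the adjacent embedded ends are open in $V_i$. Their blocks have length $o(|V_i|)$. For $i=1$ this holds by the case assumption. For $i\ge2$, calmness bounds their lengths by $\max\{2\ell,|V_i|/\omega\}$. Theorem \ref{fill}, applied in each of these pieces, completes the copy of $C$. This proves Theorem \ref{main}. \qed

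\begin{proof}[Proof of Theorem \ref{main2}]
Fix $b$ and take a sequence of counterexamples whose underlying graphs have unbounded connectivity. Follow Case 2, in which $\ell$ is now bounded. The embedded part of the frame is bounded, so Lemma \ref{remove} is not needed: we simply avoid the vertices already used. The construction of the sliders used only the connectivity of the underlying graph. It remains to construct the routes.

Each vertex of $V_0$ has unbounded out-degree or unbounded in-degree, and we place it at a source or a sink of $C$ accordingly. The ends of stays have unbounded in- and out-degree. So do the ends of sliders, if we choose them away from the extremes of their transitive tournaments. Thus every route starts with an unbounded target set. Unboundedly many vertices of this set lie in one piece, and Lemma \ref{escape} makes the end open in that piece. This replaces (L1).

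For each nonempty $I\subsetneq[t]$ there is an unbounded matching between the pieces indexed by $I$ and the other pieces. All but boundedly many of its edges have two roomy ends. Any two consecutive blocks contain edges of both directions, so such a matching edge can be used in place of (L2). The rest of the proof of Lemma \ref{route} is unchanged.
\end{proof}

\section{Conclusion}

Theorem \ref{main} leaves open the growth of $k(a)$. We expect that the linear dependence in the Chv\'atal--Erd\H{o}s theorem persists.

\begin{conjecture}
There is a constant $c$ such that every digraph $D$ with strong connectivity at least $c\,\alpha(D)$ contains every orientation of a Hamiltonian cycle.
\end{conjecture}

A polynomial bound is known for the directed cycle \cite{BI}. Obtaining one for all orientations would require replacing both the compactness argument and our uses of Ramsey's theorem.

\end{document}
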